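# A short proof of the $p$-parity theorem for twists coming from Brauer relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. and V. Dokchitser proved the $p$-parity conjecture for the Artin twists attached to Brauer relations, for large classes of elliptic curves and abelian varieties. The bulk of their proof is a long comparison of local Tamagawa numbers with local root numbers. We give a short proof of this comparison by expressing both through the ramification indices of one explicit virtual étale algebra. We obtain their theorem in full, together with its later strengthening at $p=2$ by Betts and Dokchitser.

## 1. Introduction

### The theorem

Let $F/K$ be a Galois extension of number fields with group $G$, and let $p$ be a prime. Fix an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$, and write $\langle\,,\rangle$ for the inner product of characters.

A *Brauer relation* is a formal sum $\Theta=\sum n_iH_i$ of subgroups of $G$ such that $\sum n_i\,\mathbb Q[G/H_i]=0$ as a virtual representation. The *regulator constant* of a self-dual $\mathbb Q_pG$-representation $\rho$ is
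$$
\mathcal C_\Theta(\rho)=\prod_i\det\Big(\tfrac1{|H_i|}\,b\ \Big|\ \rho^{H_i}\Big)^{n_i}\in\mathbb Q_p^\times/\mathbb Q_p^{\times2},
$$
where $b$ is any non-degenerate invariant pairing on $\rho$. The choice of $b$ does not matter. Two pairings differ by some $u\in\operatorname{Aut}_G\rho$, and $\prod\det(u\mid\rho^{H_i})^{n_i}=1$ because $\rho^H=\operatorname{Hom}_G(\mathbb Q[G/H],\rho)$.

Let $\mathbf T_{\Theta,p}$ be the set of self-dual $\overline{\mathbb Q}_pG$-representations $\tau$ such that
$$
\langle\tau,\rho\rangle\equiv\operatorname{ord}_p\mathcal C_\Theta(\rho)\pmod 2
$$
for every self-dual $\mathbb Q_pG$-representation $\rho$.

For an abelian variety $A/K$, let $\mathcal X$ be the Pontryagin dual of the $p^\infty$-Selmer group of $A/F$, tensored with $\mathbb Q_p$. Let $w(A/K,\tau)=\prod_v w(A/K_v,\tau)$ be the root number of the twist of $A$ by $\tau$.

**Theorem 1.** *Let $A/K$ be a principally polarised abelian variety. If $p=2$, assume that the polarisation is induced by a $K$-rational divisor. Suppose that each finite place $v$ of $K$ satisfies at least one of the following:*

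- *its decomposition group in $G$ is cyclic;*
- *$A$ is semistable at $v$;*
- *$A$ is an elliptic curve and $v\nmid6$.*

*Then, for every Brauer relation $\Theta$ and every $\tau\in\mathbf T_{\Theta,p}$,*
$$
(-1)^{\langle\tau,\mathcal X\rangle}=w(A/K,\tau).
$$

For elliptic curves the hypotheses on the polarisation are automatic. So Theorem 1 contains both parts of the main theorem of T. and V. Dokchitser [DD1, Theorem 1.6]. For $p=2$, their part (b) has an extra hypothesis of split reduction at certain places above $2$. Betts and Dokchitser [BD, §1.3] removed that hypothesis.

### Previous proofs

To my knowledge, the only proof in this generality is that of [DD1, §§2–3], supplemented by [BD]. Those two sections occupy about thirty pages. They develop a calculus of functions on the Burnside ring, reduce the additive case to certain metacyclic groups, and find generators for their Brauer relations. The generators are then checked using the subgroup lattices of $D_6$, $D_8$, $D_{12}$, $C_6\times C_2$ and $C_4\times C_4$.

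Aylward [A] extends that approach, for elliptic curves, to a larger class of relations. Other methods apply in overlapping settings with $p$ odd. De La Rochefoucauld [L] treats all elliptic curves when $G=D_{2p^n}$ and $p\ge5$. Nekovář [N] compares local constants of congruent representations, mainly at places away from $p$. Morgan [M] treats isogenies of semistable abelian varieties with good ordinary reduction above $p$.

### What is new

The contribution of this paper is the proof. It treats all $p$ at once, makes no reduction to special Galois groups, and never writes down a particular Brauer relation. It rests on three points.

1. One counting lemma (Lemma 2) supplies all the cancellation that is needed.
2. For Kodaira types II, III, IV and their starred versions, the Tamagawa number over *every* finite extension is *exactly* an alternating product of ramification indices of Kummer algebras (identity (7)). This replaces the analysis of metacyclic groups.
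3. The semistable case, including the case left open in [DD1], follows from one lattice lemma with a short direct proof (Lemma 4).

The strategy of comparing place by place, and the computation behind formula (2), come from [DD1]. The ideas behind Lemma 4 are credited where it is stated. No result of [DD1] or [BD] is assumed.

### Quoted results

We use Tate's algorithm [S, IV.9] and the following four results. All of them are also quoted without proof in [DD1].

Fix a non-zero invariant top-degree form $\omega$ on $A$. For a non-archimedean local field $L$ containing the base field, put
$$
C(L)=c(L)\,|\omega/\omega_L|_L,
$$
where $c(L)$ is the Tamagawa number of $A/L$, $\omega_L$ is a Néron form, and $|\cdot|_L$ is the normalised absolute value.

**(A) The Selmer formula** [DD2, Theorems 1.1 and 1.5]. Under the polarisation hypotheses of Theorem 1, $\mathcal X$ is self-dual, and
$$
\operatorname{ord}_p\mathcal C_\Theta(\mathcal X)\equiv\sum_i n_i\sum_{L}\operatorname{ord}_p C(L)\pmod2,
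$$
where $L$ runs over the completions of $F^{H_i}$ at its finite places. This is a form of the isogeny invariance of the Birch–Swinnerton-Dyer quotient. It involves neither root numbers nor hypotheses on reduction.

**(B) Formal properties of local root numbers** [T, §§3.4, 4.1], [R1, §§11–12]. By definition, the local root number of the twist is $w(W_A\otimes\tau)$. Here $W_A$ is the Weil–Deligne representation on $H^1(A)$, which we normalise by a half Tate twist so that it is symplectic. Write $I$ for inertia and $\varphi$ for a geometric Frobenius.

- $w(X\oplus X^*)=(\det X)(-1)$.
- If $Y$ is an unramified Weil representation of determinant $1$, then $w(Y\otimes\tau)=w(\tau)^{\dim Y}$.
- For a Weil–Deligne representation $(X,N)$, the root number $w(X,N)$ is a positive multiple of $w(X,0)\det(-\varphi\mid X^I/(\ker N)^I)$.

**(C) Semistable reduction** [G, §§3, 9–11]. Let $A$ be principally polarised and semistable over a non-archimedean local field. Let $\Lambda$ be the character group of the toric part of its reduction. It is an unramified Galois module with an invariant, symmetric, positive definite $\mathbb Z$-valued pairing. Write $\Lambda^*\supset\Lambda$ for the dual lattice.

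Over an extension of ramification index $e$, a Néron form remains a Néron form, and the geometric component group is $\Lambda^*/e\Lambda$, compatibly with Frobenius. The Weil representation underlying $W_A$ is unramified, and $W_A/\ker N$ is $\Lambda\otimes\mathbb C$ twisted by a real power of the norm character.

Call an Artin representation *admissible* if it is self-dual, has even dimension and has trivial determinant.

**(D) Rohrlich's formula** [R2, Theorem 2(iii)]. Let $E$ be an elliptic curve with potentially good reduction over a finite extension $k$ of $\mathbb Q_\ell$, where $\ell\ge5$. Let $q$ be the order of the residue field. Suppose that $n=12/\gcd(12,v_k(\Delta_E))$ is $3$, $4$ or $6$. For admissible $\tau$,
$$
w(E/k,\tau)=\begin{cases}1&\text{if }q\equiv1\pmod n,\\ (-1)^{\langle\tau,\,\mathbf 1+\eta+\sigma_n\rangle}&\text{if }q\equiv-1\pmod n.\end{cases}
$$
Here $\eta$ is the unramified quadratic character, and $\sigma_n$ is the two-dimensional representation of determinant $\eta$ on which inertia has cyclic image of order $n$. This description determines $\sigma_n$, since Frobenius must swap the two eigenlines of inertia and have square $1$.

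## 2. The local statement

Let $k$ be a finite extension of $\mathbb Q_\ell$, with residue field of order $q$, absolute Galois group $\Gamma$ and inertia group $I$. Throughout, $L$ is a variable finite extension of $k$. We write $\Gamma_L$ for its absolute Galois group, and $e,f$ for its ramification index and residue degree over $k$. We write $x\approx y$ if $x/y$ is a square in $\mathbb Q^\times$.

A *virtual algebra* is a formal $\mathbb Z$-linear combination $S=\sum m_jL_j$ of isomorphism classes of finite extensions of $k$. We identify an étale $k$-algebra with the sum of its field factors, so $\otimes_k$ extends bilinearly to virtual algebras. Put
$$
\rho_S=\sum m_j\operatorname{Ind}_{\Gamma_{L_j}}^\Gamma\mathbf 1 .
$$
Call $R$ a *relation* if $\rho_R=0$. In that case $S\otimes R$ is also a relation, since $\rho_{S\otimes R}=\rho_S\otimes\rho_R$.

A function $\phi(L)\in\mathbb Q^\times$ extends to virtual algebras by $\phi(S)=\prod\phi(L_j)^{m_j}$. Call $\phi$ *negligible* if $\phi(R)\approx1$ for every relation $R$. Negligible functions form a group.

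**Lemma 2.** *Let $\alpha\in\mathbb Q^\times$. The following functions of $L$ are negligible:*

*(a) $\alpha^{ef}$, and $\alpha^{\dim\rho^{\Gamma_L}}$ for any Artin representation $\rho$ of $\Gamma$;*

*(b) any function of $f$ alone;*

*(c) $g(e)^f$, provided that $g(\ell e)\approx\alpha^e g(e)$ for all $e\geq 1$.*

*Proof.* Let $\sum m_jL_j$ be a relation, with ramification indices $e_j$ and residue degrees $f_j$.

(a) The exponents are $\dim\rho_L$ and $\langle\rho,\rho_L\rangle$, which are linear in $\rho_L$.

(b) An unramified character of order $n$ occurs in $\rho_L$ once if $n\mid f$, and otherwise does not occur. So $\sum_{n\mid f_j}m_j=0$ for all $n$. Downward induction gives $\sum_{f_j=n}m_j=0$ for all $n$.

(c) Let $e'$ be the prime-to-$\ell$ part of $e$. The restriction of $\rho_L$ to $I$ is a sum of $f$ transitive permutation representations of degree $e$. Tame inertia is procyclic, so a character of $I$ of order $n$ prime to $\ell$ occurs $f$ times if $n\mid e'$, and otherwise does not occur. As in (b), we get $\sum_{e_j'=n}m_jf_j=0$ for all $n$. Hence
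$$
\prod g(e_j')^{m_jf_j}=1\qquad\text{and}\qquad\sum m_jf_je_j'=0=\sum m_jf_je_j .
$$
Iterating the hypothesis gives $g(e)\approx g(e')\,\alpha^{(e-e')/(\ell-1)}$, and the claim follows. ∎

Write $\mathbf e(S)=\prod e_{L_j/k}^{\,m_j}$. Let $r_S(L)$ be the analogous product of the ramification indices *over $L$* of the fields in $S\otimes L$. Counted with multiplicity, there are $\dim\rho_S^{\Gamma_L}$ such fields. Therefore
$$
\mathbf e(S\otimes L)=r_S(L)\;e^{\dim\rho_S^{\Gamma_L}}.\tag{1}
$$

**Theorem 3.** *Let $A/k$ be either a semistable principally polarised abelian variety, or an elliptic curve with $\ell\ge5$. There is a virtual algebra $S$ such that*

*(i) $w(A/k,\tau)=(-1)^{\langle\tau,\rho_S\rangle}$ for every admissible representation $\tau$ of $\Gamma$;*

*(ii) the function $L\mapsto C(L)/\mathbf e(S\otimes L)$ is negligible.*

Scaling $\omega$ by $\lambda\in k^\times$ multiplies $C(L)$ by $|\lambda|_k^{ef}$, which is negligible. So when proving Theorem 3 we may take $\omega$ to be a Néron form over $k$.

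## 3. Theorem 3 implies Theorem 1

Let $\tau\in\mathbf T_{\Theta,p}$. We first show that, for every subgroup $U\le G$,
$$
\dim\tau^U\equiv\sum_i n_i\sum_{O}\operatorname{ord}_p|O|\pmod2,\tag{2}
$$
where $O$ runs over the $U$-orbits on $G/H_i$.

Apply the definition of $\mathbf T_{\Theta,p}$ to $\rho=\mathbb Q_p[G/U]$, with the pairing $b$ that makes the cosets orthonormal. The $H$-orbit sums form an orthogonal basis of $\rho^H$. The orbit of $xU$ contributes the factor
$$
\frac1{|H\cap xUx^{-1}|}=\frac{|O|}{|U|}
$$
to $\det(\frac1{|H|}b\mid\rho^H)$, where $O$ is the $U$-orbit of $x^{-1}H$. The powers of $|U|$ cancel because $\sum n_i\dim\mathbb Q[G/H_i]^U=0$. This proves (2).

Suppose that $U$ is cyclic. A finite $U$-set is then determined by its permutation character, so $\sum n_i\,G/H_i$ is zero as a virtual $U$-set. By (2), $\dim\tau^U$ is even. In particular $\dim\tau$ is even.

Since $\tau$ is self-dual, the non-real eigenvalues of a generator of $U$ occur in inverse pairs. The eigenvalue $1$ has even multiplicity, and hence so does $-1$. Thus $\tau|_U\cong\nu\oplus\nu^*$ for some $\nu$. As this holds for every cyclic $U$, the representation $\tau$ is admissible.

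For a finite place $v$, let $\Theta_v=\sum n_i\,(F^{H_i}\otimes_KK_v)$. This is a relation over $K_v$. By (A) and the definition of $\mathbf T_{\Theta,p}$,
$$
\langle\tau,\mathcal X\rangle\equiv\sum_{v\nmid\infty}\operatorname{ord}_pC(\Theta_v)\pmod 2 .
$$
So it suffices to show that $w(A/K_v,\tau)=1$ at infinite places, and that at finite places
$$
w(A/K_v,\tau)=(-1)^{\operatorname{ord}_pC(\Theta_v)}.\tag{3}
$$

*Places with cyclic decomposition group.* These include the infinite places. Locally $\tau\cong\nu\oplus\nu^*$, so (B) gives
$$
w(A/K_v,\tau)=\det(W_A\otimes\nu)(-1)=(\det\nu)(-1)^{2\dim A}=1 .
$$
If $v$ is finite, then $\Theta_v=0$ by the remark on cyclic groups above, so (3) holds.

*The other places.* Here Theorem 3 applies with $k=K_v$. Let $M/k$ be a finite extension, and let $U$ be the image of $\Gamma_M$ in $G$. The $U$-orbits $O$ on $G/H_i$ correspond to the fields $L$ in $M\otimes_KF^{H_i}$, and
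$$
|O|=[L:M]=e\cdot\frac{f}{[M:k]} .
$$
By Lemma 2(b), applied to the relation $M\otimes\Theta_v$, the factors $f/[M:k]$ contribute nothing to (2). Hence
$$
\langle\tau,\rho_M\rangle=\dim\tau^U\equiv\operatorname{ord}_p\mathbf e(M\otimes\Theta_v)\pmod2 .
$$
By linearity we may replace $M$ by the virtual algebra $S$ of Theorem 3. Then
$$
w(A/K_v,\tau)=(-1)^{\langle\tau,\rho_S\rangle}=(-1)^{\operatorname{ord}_p\mathbf e(S\otimes\Theta_v)}=(-1)^{\operatorname{ord}_pC(\Theta_v)},
$$
which is (3). ∎

## 4. Proof of Theorem 3: semistable reduction

The next lemma is a version of a formula of Betts and Dokchitser [BD, §1.2]. The use of alternating forms in Step 1 goes back to [DD1]. The group $B$ in Step 2, and the fact that it carries an antisymmetric pairing, are due to [BD]. We obtain the pairing from Wall's form [W].

**Lemma 4.** *Let $\Lambda$ be a lattice with a symmetric positive definite $\mathbb Z$-valued pairing $(\,,)$, and let $\varphi$ be an isometry of $\Lambda$. Put $V=\Lambda\otimes\mathbb Q$ and $\Phi_e=\Lambda^*/e\Lambda$. There are $\alpha,\beta\in\mathbb Q^\times$ such that, for all $e,f\ge1$,*
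$$
|\Phi_e^{\varphi^f}|\approx|\Phi_1|\;\alpha^f\beta^{ef}\,e^{\dim V^{\varphi^f}} .
$$

*Proof.* We use the fact that a finite abelian group with a non-degenerate alternating pairing to $\mathbb Q/\mathbb Z$ has square order. Put $J(e,f)=|(1-\varphi^f)\Phi_e|$.

*Step 1: $J(e,f)\approx J(e,1)^f$.* The pairing $(x,y)/e \bmod\mathbb Z$ on $\Phi_e$ is perfect, symmetric and $\varphi$-invariant. For $u\in\mathbb Z[\varphi^{\pm1}]$, let $\bar u$ be its adjoint, obtained by replacing $\varphi$ with $\varphi^{-1}$. The pairing $((u-\bar u)x,y)/e$ is alternating with kernel $\ker(u-\bar u)$. So $(u-\bar u)\Phi_e$ has square order.

If $f=2n$, take $u=\varphi^n$. This shows that $J(e,f)$ is a square.

If $f=2n+1$, take $u=\varphi^n+\varphi^{n+1}$. Then $u-\bar u=\varphi^{-n-1}(1+\varphi)(\varphi^f-1)$, so
$$
J(e,f)\approx\big|\ker(1+\varphi)\cap(1-\varphi^f)\Phi_e\big| .
$$
This intersection is the same for all odd $f$. Indeed, $1-\varphi^f=(1+\varphi+\dots+\varphi^{f-1})(1-\varphi)$, and the first factor is the identity on $\ker(1+\varphi)$.

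*Step 2: dependence on $e$.* Let $V_0=(1-\varphi)V=(V^\varphi)^\perp$, and let $d=\dim V_0$. This space contains the full lattices
$$
\Lambda_0=\Lambda\cap V_0\qquad\text{and}\qquad\Lambda_1=(1-\varphi)\Lambda^* .
$$
Let $B$ be the image of $\Lambda_0$ in $V_0/\Lambda_1$, which is finite. Put $\beta=|B|$, and let $\alpha=[\Lambda_1:\Lambda_0]$ be the generalised index, that is, the ratio of covolumes. Then
$$
J(e,1)=[\Lambda_1:\Lambda_1\cap e\Lambda_0]=[\Lambda_1:e\Lambda_0]\,[e\Lambda_0:\Lambda_1\cap e\Lambda_0]=\alpha\,e^d\,|eB| .
$$

Define a non-degenerate bilinear form on $V_0$ by
$$
\{(1-\varphi)x,\;y\}=(x,y)\qquad(x\in V,\ y\in V_0).
$$
Expanding gives $\{z,z\}=\frac12(z,z)$. Since $\Lambda_0$ is saturated in $\Lambda$, the map $\Lambda^*\to\operatorname{Hom}(\Lambda_0,\mathbb Z)$ is onto. Hence $z\in V_0$ lies in $\Lambda_1$ if and only if $\{z,\Lambda_0\}\subset\mathbb Z$.

For even $e$, the form $e\{\,,\}\bmod\mathbb Z$ on $\Lambda_0$ is therefore alternating, and the quotient of $\Lambda_0$ by its kernel is isomorphic to $eB$. So $|eB|$ is a square. For odd $e$ we have $|eB|\,|2B|=|B|\,|2eB|$, so $|eB|\approx\beta$. In both cases
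$$
J(e,1)\approx\alpha\,\beta^e e^d .
$$

*Step 3.* Combining the two steps,
$$
|\Phi_e^{\varphi^f}|=\frac{|\Phi_e|}{J(e,f)}\approx|\Phi_1|\,\alpha^f\beta^{ef}\,e^{\dim V-df}.
$$
Every isometry $\psi$ of $V$ satisfies $\det\psi=(-1)^{\operatorname{rank}(1-\psi)}$. So $df\equiv\operatorname{rank}(1-\varphi^f)\pmod 2$, and the lemma follows. ∎

Now let $A/k$ be semistable, with $\Lambda$ as in (C), and put $V=\Lambda\otimes\mathbb Q$. Frobenius $\varphi$ has finite order on $V$. Its characteristic polynomial is a product of cyclotomic polynomials, so it can be written as $\prod_n(x^n-1)^{m_n}$ with $m_n\in\mathbb Z$. Take
$$
S=\sum m_nk_n,
$$
where $k_n/k$ is unramified of degree $n$. Then $\rho_S=V\otimes\mathbb C$ and $r_S(L)=1$.

By (C), $C(L)=|\Phi_e^{\varphi^f}|$. Lemma 4 and (1) give
$$
C(L)/\mathbf e(S\otimes L)\approx|\Phi_1|\,\alpha^f\beta^{ef},
$$
which is negligible by Lemma 2(a,b). This proves (ii).

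For admissible $\tau$ we have $w(\tau)^2=(\det\tau)(-1)=1$. So (B) and (C) give
$$
w(A/k,\tau)=w(\tau)^{2\dim A}\det(-\varphi\mid V\otimes\tau^I)=(-1)^{\langle\tau,V\rangle}.\tag{4}
$$
For the last equality, note that $V\otimes\tau^I$ is self-dual. The non-real eigenvalues of $\varphi$ therefore cancel in pairs, and only the eigenvalue $1$ contributes a sign. This proves (i).

## 5. Proof of Theorem 3: additive reduction

Let $\ell\ge5$, and let $A=E$ be an elliptic curve with additive reduction. Take a minimal equation $y^2=x^3+a_4x+a_6$, and put
$$
\theta=\min\big(v_k(a_4)/4,\ v_k(a_6)/6\big),\qquad\text{so that } 0<\theta<1 .
$$
Let $\pi_L$ be a uniformiser of $L$. Dividing each $a_j$ by $\pi_L^{j\lfloor e\theta\rfloor}$ gives a minimal equation over $L$. Hence
$$
C(L)=c(L)\,q^{f\lfloor e\theta\rfloor}.\tag{5}
$$

Let $m\in\{2,4,6\}$ be the least positive even integer with $m\theta\in\mathbb Z$. Put $t=0$ if $q\equiv1\pmod m$ and $t=1$ otherwise, so that $q\equiv(-1)^t\pmod m$. Put $\delta(e)=0$ if $e\theta\in\mathbb Z$ and $\delta(e)=1$ otherwise.

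**Lemma 5.** *Let $g(e)=q^{\lfloor e\theta\rfloor}e^{t\delta(e)}$. Then $g(e)^f$ is negligible.*

*Proof.* If $q$ is a square, then $t=0$ and $g\approx1$. Otherwise $q\approx\ell$ and $\ell\equiv q\pmod m$, so $\ell\theta=n+(-1)^t\theta$ for some integer $n$. Since $\lfloor-e\theta\rfloor=-\lfloor e\theta\rfloor-\delta(e)$, we get
$$
\lfloor\ell e\theta\rfloor\equiv ne+\lfloor e\theta\rfloor+t\delta(e)\pmod2 .
$$
Also $\delta(\ell e)=\delta(e)$. Thus $g(\ell e)\approx\ell^{ne}g(e)$, and Lemma 2(c) applies. ∎

### The case $m=4$ or $6$

Here $\theta\neq\frac12$, so only one of the two terms attains the minimum defining $\theta$. Therefore $v_k(\Delta_E)=12\theta$, and $E$ has potentially good reduction.

Put $a=-a_4$ if $m=4$, and $a=a_6$ if $m=6$. Then $v_k(a)=m\theta$. Let $P_d=k[x]/(x^d-a)$. Let $Z$ be the unramified algebra of degree $2$ defined by the $m$-th cyclotomic polynomial. Take
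$$
S=\begin{cases}P_4-P_2+Z&\text{if }m=4,\\ P_6-P_3-P_2+P_1+Z&\text{if }m=6.\end{cases}
$$

**The representation $\rho_S$.** Label the roots $\zeta a^{1/m}$ of $x^m-a$ by $\zeta\in\mu_m$, and identify $\mu_m$ with the group of complex $m$-th roots of unity. The group $\Gamma$ acts on the labels by maps $\zeta\mapsto\zeta_0\zeta^{\pm1}$, that is, by symmetries of a regular $m$-gon. Let $\sigma$ be the resulting two-dimensional representation.

An element of $\Gamma$ acts as a reflection exactly when it inverts $\mu_m\subset\bar k$. So $\det\sigma=\eta^t$ and $\rho_Z=\mathbf 1+\eta^t$. The inertia group of $L$ acts through a group of rotations whose order is the denominator of $e\theta$.

For $d\mid m$, the representation $\rho_{P_d}$ is spanned by the functions $\zeta\mapsto\zeta^j$ with $\frac md\mid j$. The alternating sum in $S$ leaves only $j=\pm1$, so
$$
\rho_S=\sigma+\mathbf 1+\eta^t .
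$$
If $t=0$, this has the form $\nu\oplus\nu^*$, so $\langle\tau,\rho_S\rangle$ is even for self-dual $\tau$. If $t=1$, then $\sigma$ is the representation $\sigma_n$ in (D), where $n$ is the denominator of $\theta$. In both cases (D) gives (i).

Next we claim that
$$
\dim\rho_S^{\Gamma_L}\equiv tf\,\delta(e)\pmod2.\tag{6}
$$
If $tf$ is even, then $\Gamma_L$ acts by rotations and $\eta^t$ is trivial on $\Gamma_L$, so the dimension is $2$ or $4$. If $tf$ is odd, then $\mathbf 1+\eta^t$ contributes $1$, and a Frobenius element of $L$ acts on $\sigma$ as a reflection. So $\sigma$ contributes $1$ if the inertia group of $L$ acts trivially, that is, if $\delta(e)=0$, and contributes $0$ otherwise. This proves (6).

**The Tamagawa number.** For every $L$ we have the exact identity
$$
c(L)=r_S(L).\tag{7}
$$
To prove it, put $h=\gcd(m,v_L(a))$, and let $N_d$ be the number of irreducible factors of $x^d-a$ over $L$.

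For $d\mid m$, put $d'=\gcd(d,h)$. The algebra $P_{d'}\otimes L$ is unramified over $L$. The algebra $P_d\otimes L$ is obtained from it by adjoining a $(d/d')$-th root of an element whose valuation is prime to $d/d'$. Hence
$$
r_{P_d}(L)=(d/d')^{N_{d'}} .
$$
Together with $r_Z(L)=1$, this gives the last column of the following table.

| $(m,h)$ | type of $E/L$ | $c(L)$ | $r_S(L)$ |
|---|---|---|---|
| $(4,1)$ | $\mathrm{III},\ \mathrm{III}^*$ | $2$ | $4/2$ |
| $(4,2)$ | $\mathrm I_0^*$ | $2^{N_2}$ | $2^{N_2}/1$ |
| $(6,1)$ | $\mathrm{II},\ \mathrm{II}^*$ | $1$ | $6/(3\cdot2)$ |
| $(6,2)$ | $\mathrm{IV},\ \mathrm{IV}^*$ | $3^{N_2-1}$ | $3^{N_2}/(3\cdot1)$ |
| $(6,3)$ | $\mathrm I_0^*$ | $2^{N_3-1}$ | $2^{N_3}/(1\cdot2)$ |
| $(m,m)$ | good | $1$ | $1$ |

The middle columns come from Tate's algorithm and Hensel's lemma. In types $\mathrm{IV}$ and $\mathrm{IV}^*$, $c(L)$ is $3$ if $a_6$ is a square in $L$, and $1$ otherwise. In type $\mathrm I_0^*$, $c(L)-1$ is the number of roots in $L$ of $x(x^2-a)$ if $m=4$, and of $x^3+a$ if $m=6$. The last two columns agree, which proves (7).

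By (1), (5), (6) and (7),
$$
C(L)/\mathbf e(S\otimes L)\approx q^{f\lfloor e\theta\rfloor}e^{tf\delta(e)}=g(e)^f .
$$
So (ii) follows from Lemma 5.

### The case $m=2$

Here $t=0$, so $C(L)/c(L)$ is negligible by (5) and Lemma 5. It suffices to prove (ii) with $c$ in place of $C$.

Since $\theta=\frac12$, the curve $E$ is the twist, by a ramified quadratic character $\chi$, of a curve $E'$ of type $\mathrm I_n$. We may take $E'$ to have good reduction ($n=0$) or split multiplicative reduction ($n>0$). Let $M/k$ be the quadratic extension cut out by $\chi$. Take
$$
S=0\quad\text{if }n=0,\qquad\qquad S=M-k\quad\text{if }n>0 .
$$
Thus $\rho_S$ is $0$ or $\chi$ respectively. If $\tau$ is admissible, so is $\tau\otimes\chi$, and $w(E/k,\tau)=w(E'/k,\tau\otimes\chi)$. So (i) follows from (4).

Suppose that $e$ is odd. Then $E/L$ has type $\mathrm I_{ne}^*$, so its geometric component group has order $4$. Over the maximal unramified extension $L^{\rm nr}$, the points with non-singular reduction form a uniquely $2$-divisible group. The component group is therefore Galois-equivariantly isomorphic to $E(L^{\rm nr})[2^\infty]$. This group contains $E(k^{\rm nr})[2^\infty]$, which also has order $4$, so the two are equal.

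An automorphism of a group of order $4$ has two fixed points if it is an odd permutation, and one or four otherwise. Applying this to $\varphi$ and $\varphi^f$ gives
$$
c(L)\approx c(k)^f\qquad(e\text{ odd}).
$$

If $n=0$, then $E/L$ has good reduction for even $e$. So $c(L)\approx c(k)^{ef}$ for all $L$, and this is negligible by Lemma 2(a).

If $n>0$, put $s=\dim\chi^{\Gamma_L}\in\{0,1\}$. There are three possibilities.

| $L$ | type of $E/L$ | $c(L)$ up to squares | $\mathbf e(S\otimes L)$ |
|---|---|---|---|
| $e$ odd (so $s=0$) | $\mathrm I_{ne}^*$ | $c(k)^f$ | $2$ |
| $e$ even, $s=0$ | non-split $\mathrm I_{ne}$ | $2$ | $1$ |
| $e$ even, $s=1$ | split $\mathrm I_{ne}$ | $ne$ | $e$ |

In every row,
$$
c(L)/\mathbf e(S\otimes L)\approx2\,(2n)^s\,c(k)^{ef},
$$
which is negligible by Lemma 2(a,b). This completes the proof of Theorem 3, and hence of Theorem 1. ∎

## References

[A] E. Aylward, *Tamagawa numbers and positive rank of elliptic curves*, arXiv:2504.17962.

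[BD] L. A. Betts and V. Dokchitser, *Variation of Tamagawa numbers of semistable abelian varieties in field extensions*, with an appendix by V. Dokchitser and A. Morgan, Math. Proc. Cambridge Philos. Soc. 166 (2019), 487–521; arXiv:1405.3151.

[DD1] T. Dokchitser and V. Dokchitser, *Regulator constants and the parity conjecture*, Invent. Math. 178 (2009), 23–71; arXiv:0709.2852.

[DD2] T. Dokchitser and V. Dokchitser, *Self-duality of Selmer groups*, Math. Proc. Cambridge Philos. Soc. 146 (2009), 257–267; arXiv:0705.1899.

[G] A. Grothendieck, *Modèles de Néron et monodromie*, SGA 7 I, Exposé IX, Lecture Notes in Math. 288, Springer, 1972.

[L] T. de La Rochefoucauld, *Invariance of the parity conjecture for $p$-Selmer groups of elliptic curves in a $D_{2p^n}$-extension*, arXiv:1002.0554.

[M] A. Morgan, *A note on local formulae for the parity of Selmer ranks*, arXiv:2409.08034.

[N] J. Nekovář, *Compatibility of arithmetic and algebraic local constants (the case $\ell\ne p$)*, Compositio Math. 151 (2015), 1626–1646.

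[R1] D. Rohrlich, *Elliptic curves and the Weil–Deligne group*, in: Elliptic curves and related topics, CRM Proc. Lecture Notes 4, AMS, 1994, 125–157.

[R2] D. Rohrlich, *Galois theory, elliptic curves, and root numbers*, Compositio Math. 100 (1996), 311–349.

[S] J. H. Silverman, *Advanced Topics in the Arithmetic of Elliptic Curves*, Graduate Texts in Math. 151, Springer, 1994.

[T] J. Tate, *Number theoretic background*, Proc. Sympos. Pure Math. 33, Part 2, AMS, 1979, 3–26.

[W] G. E. Wall, *The structure of a unitary factor group*, Publ. Math. IHÉS 1 (1959).
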